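# A sharp threshold for deterministic randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the sequence $X_n=\sin^2(\pi\theta z^n)$, recorded with finite resolution, can be forecast from its entire past. Let $z>1$ be any transcendental number and let $\theta$ have any probability density. We prove that the past becomes useless for predicting the next reading if and only if one reading carries at most $\log z$ units of information. This law fails for every algebraic $z$, but for $z=p/q$ it holds up to an error $O(p^{-1}\log p)$. A class of bounded autonomous systems obeys the same law in the limit of large gain.

## 1. Introduction

A chaotic signal looks irregular, yet a long record of it usually allows the next value to be forecast [1]. It is natural to ask whether a deterministic law can defeat every such forecast.

González, Reyes, Suárez, Guerrero and Gutiérrez [2] proposed that this happens for

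$$X_n=\sin^2(\pi\theta z^n)\tag{1}$$

when $z>1$ is not an integer. For $z=p/q$ they showed, by shifting $\theta$ by multiples of $q^m$, that a string $X_0,\dots,X_m$ has in general $q$ continuations. For irrational $z$ other than roots of integers they asserted, without proof, that the values are independent.

This leaves the problem of prediction open. The shifts $q^m$ eventually leave any bounded range of seeds, and counting continuations does not give their probabilities. Moreover, for irrational $z$ the exact values are perfectly predictable. If $\theta'$ gives the same $X_0,X_1$ as $\theta$, then, after a change of sign, $\theta'=\theta+k$ with $k$ an integer, and either $zk$ or $z(2\theta+k)$ is an integer. Outside a countable set of $\theta$ this forces $k=0$, so two values determine the whole sequence.

We therefore ask the question for measurements of finite resolution. Can an observer who knows $z$, remembers every earlier reading and has unlimited computing power do better than chance?

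We answer it for every transcendental $z$. With $K$ equally likely levels, the observer's advantage tends to zero when $K<z$ and persists when $K>z$. Section 2 proves the general theorem, which also covers noisy readings and rational $z$. Sections 3 and 4 treat forecasting and bounded systems, and Section 5 compares the results with earlier work.

## 2. Random functions

Logarithms are natural. We write $H$, $I$ and $\mathrm{KL}$ for entropy, mutual information and relative entropy [3], $\|\cdot\|$ for total variation distance, $\mathbb T=\mathbb R/\mathbb Z$, and $Y_1^n=(Y_1,\dots,Y_n)$.

Call $u_n=\theta z^n$ the *phase*. An *instrument* is a Borel map $u\mapsto W(u)$, of period 1, into the probability vectors on $K\ge2$ symbols, such that for some $\Lambda$

$$\int_0^1\sup_{|s|\le t}\|W(u+s)-W(u)\|\,du\le\Lambda t\qquad(t>0).\tag{2}$$

Given the phases, the *readings* $Y_n$ are independent with laws $W(u_n)$. Recording which of $K$ intervals contains $X_n$ is an instrument, with $\Lambda=4(K-1)$. So is doing this after adding independent, identically distributed noise to $X_n$ or to $u_n$. Put

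$$\overline W=\int_0^1W(u)\,du,\qquad H_0=\int_0^1H(W(u))\,du,\qquad C=H(\overline W)-H_0 .$$

Thus $C$ is the information that one reading gives about a uniform phase. For $K$ equally likely levels without noise, $H_0=0$ and $C=\log K$. Define

$$h_n=H(Y_n\mid Y_1^{n-1}),\qquad h_*=H_0+\min(C,\log z).$$

For algebraic $z$, let $b$ be the larger of the absolute values of the leading and constant coefficients of its primitive minimal polynomial in $\mathbb Z[x]$. So $b=p$ for $z=p/q$ in lowest terms. For transcendental $z$ put $b=\infty$. Finally, let

$$\psi(t)=-t\log t-(1-t)\log(1-t)+t\log(K-1)$$

for $0\le t\le1-1/K$, and $\psi(t)=\log K$ for larger $t$. This function is continuous, concave and nondecreasing, with $\psi(0)=0$.

**Theorem 1.** *For every $z>1$, every instrument and every $\theta$ with a probability density,*

$$h_*-2\psi(\Lambda/b)\;\le\;\liminf_{n\to\infty}h_n\;\le\;\limsup_{n\to\infty}\frac1nH(Y_1^n)\;\le\;h_*.\tag{3}$$

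*In particular, for transcendental $z$ the entropy rate exists and equals $h_*$.*

The middle inequality is the chain rule, and the last is elementary. The first rests on a dichotomy: either the readings reveal the digits of the seed, or they are as random as if the seed were spread over the whole real line.

### Preliminaries and the upper bound

By Fano's inequality, if two readings differ with probability at most $t$, the entropy of either given the other is at most $\psi(t)$. In particular $|H(P)-H(P')|\le\psi(\|P-P'\|)$. We use two consequences.

**(A)** Suppose $n$ phases have densities at most $D$ modulo 1, and each is moved by at most $t$. By (2), the old and new readings can be coupled so that each pair differs with probability at most $D\Lambda t$. The entropies of the two strings, conditioned on any common variables, then differ by at most $n\psi(D\Lambda t)$.

**(B)** If $Y,Y'$ are single readings and the laws of $(Y,V)$ and $(Y',V')$ are within distance $t$, then

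$$|H(Y\mid V)-H(Y'\mid V')|\le\chi(t):=\psi(2t)+t\log K .$$

Indeed, the two conditional laws are within $2t$ on average over $V$, and replacing the law of $V$ by that of $V'$ costs at most $t\log K$.

By (B), approximating the density of $\theta$ in $L^1$ changes all the $h_n$ uniformly little. We may therefore assume that this density is bounded and has bounded support. The phases $u_j$ then have densities modulo 1 bounded by a single constant $D$.

Let $G_n$ be the closure in $\mathbb T^n$ of the line $\mathbb R(z,\dots,z^n)$, and let $\zeta$ have the Haar law of $G_n$. The Fourier coefficient of $\zeta$ at $\alpha\in\mathbb Z^n$ is 1 if $\sum\alpha_jz^j=0$, and 0 otherwise. The Riemann–Lebesgue lemma thus gives

$$(u_{m+1},\dots,u_{m+n})\bmod1\;\longrightarrow\;\zeta\quad\text{in law as }m\to\infty.\tag{4}$$

Taking $n=1$ and using the density bound, we get $H(Y_j)\to H(\overline W)$ and $\mathbb EH(W(u_j))\to H_0$. The first limit bounds the entropy rate by $H_0+C$.

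Next round $\theta$ to a multiple of $\delta z^{-n}$. The rounded seed has $O(z^n/\delta)$ values, and each of the first $n$ phases moves by at most $\delta$. Applying (A) to the strings, and the concavity of $\psi$ to the terms $H(W(u_j))$, gives

$$H(Y_1^n)\le n\log z+O_\delta(1)+\sum_{j\le n}\mathbb EH(W(u_j))+2n\psi(D\Lambda\delta).\tag{5}$$

Divide by $n$, let $n\to\infty$, and then let $\delta\to0$. This proves the last inequality in (3).

### Smoothing along a line

Fix $Z>1$, $\delta>0$ and $v=\delta(z,\dots,z^n)$. Let $g(\omega,y)$ be Borel in $\omega\in\mathbb T^n$ and a probability vector in the word $y$ of length $n$. An unmarked $\int$ means integration over $\omega$ and summation over $y$, so $g$ is a probability density. For a law $\mu$ on $\mathbb R$ write

$$\mathcal H(g)=-\int g\log g,\qquad\tau_tg(\omega,y)=g(\omega+tv,y),\qquad g*\mu=\int_{\mathbb R}\tau_tg\,d\mu(t).$$

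Let $\kappa_k$ be the Laplace law with density $e^{-|t|/Z^k}/(2Z^k)$, and set $g_k=g*\kappa_0*\dots*\kappa_k$. The form of the density gives

$$\tau_tg_k\le e^{|t|/Z^k}g_k.\tag{6}$$

So on each line of direction $v$, the function $g_k$ is either positive or identically zero. In the latter case the quotients below are taken to be 0. Along these lines $g_0$ is $C^1$, and $g_k$ is $C^2$ for $k\ge1$. With a prime for $\partial_t\tau_t$ at $t=0$, define the scaled Fisher information

$$J_k=Z^{2k}\int\frac{(g_k')^2}{g_k}.$$

By (6), $0\le J_k\le1$. Finally put $g_\infty(\omega,y)=\mathbb E\,g(\omega+\zeta,y)$.

**Lemma 1.** *(a) We have $\mathcal H(g_\infty)-\mathcal H(g_0)\le4Z^3\sum_{k\ge0}J_k$.*

*(b) Let $k\ge1$ and $0<\varepsilon\le1$. If $\mu,\nu$ are laws on $[0,\varepsilon Z^k]$ whose means differ by $\Delta\varepsilon Z^k$, then*

$$\mathrm{KL}(g*\mu\,\|\,g*\nu)\ge\frac{\varepsilon^2\Delta^2}{24}J_k-\frac{\varepsilon^4Z^2}{4}J_{k-1}.$$

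*Proof.* For densities $P,P'$ with the same support,

$$\int(\sqrt P-\sqrt{P'})^2\le\mathrm{KL}(P\|P')\le\int\Big(4+\Big|\log\frac P{P'}\Big|\Big)(\sqrt P-\sqrt{P'})^2.\tag{7}$$

The left inequality follows from $\log x\le x-1$ at $x=\sqrt{P'/P}$. For the right one, bound $\mathrm{KL}$ by $\int(P-P')\log(P/P')$ and use $x\coth x\le1+|x|$ at $x=\frac14\log(P/P')$.

(a) Cauchy–Schwarz and translation invariance give $\int(\sqrt{\tau_tg_k}-\sqrt{g_k})^2\le t^2J_k/(4Z^{2k})$. The mean relative entropy to a fixed law is smallest when that law is the mixture. Hence, by (6) and (7),

$$\begin{aligned}\mathcal H(g_{k+1})-\mathcal H(g_k)&=\int_{\mathbb R}\mathrm{KL}(\tau_tg_k\|g_{k+1})\,d\kappa_{k+1}(t)\le\int_{\mathbb R}\mathrm{KL}(\tau_tg_k\|g_k)\,d\kappa_{k+1}(t)\\&\le J_k\int_{\mathbb R}\Big(4+\frac{|t|}{Z^k}\Big)\frac{t^2}{4Z^{2k}}\,d\kappa_{k+1}(t)=\big(2Z^2+\tfrac32Z^3\big)J_k.\end{aligned}$$

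Passing from $g$ to $g_k$ multiplies the Fourier coefficient at $\alpha$ by $\prod_{i=0}^k(1+4\pi^2Z^{2i}(\alpha\cdot v)^2)^{-1}$. So $g_k\to g_\infty$ in $L^2$. All these functions take values in $[0,1]$, so $\mathcal H(g_k)\to\mathcal H(g_\infty)$. Summing over $k$ proves (a).

(b) Use the norm $|\phi|_k=(\int\phi^2/g_k)^{1/2}$. Differentiating the Laplace density gives $|g_k''|\le Z^{-k}\,|g_{k-1}'|*\kappa_k$. By Cauchy–Schwarz,

$$\frac{(g_k'')^2}{g_k}\le Z^{-2k}\,\frac{(g_{k-1}')^2}{g_{k-1}}*\kappa_k .$$

With (6), this yields $|\tau_sg_k''|_k\le Z^{1-2k}\sqrt{eJ_{k-1}}$ for $0\le s\le Z^k$. Average the Taylor formula

$$\tau_tg_k=g_k+tg_k'+\int_0^t(t-s)\,\tau_sg_k''\,ds$$

against $\mu$ and against $\nu$, and subtract. For $P=g_k*\mu$ and $P'=g_k*\nu$ we obtain

$$\varepsilon|\Delta|\sqrt{J_k}\le|P-P'|_k+\varepsilon^2Z\sqrt{eJ_{k-1}},$$

and so $|P-P'|_k^2\ge\frac12\varepsilon^2\Delta^2J_k-e\varepsilon^4Z^2J_{k-1}$. By (6), $P,P'\le eg_k$. Data processing and (7) now give

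$$\mathrm{KL}(g*\mu\|g*\nu)\ge\mathrm{KL}(P\|P')\ge\frac{|P-P'|_k^2}{4e}.$$

Since $8e<24$, this proves (b). ∎

Both estimates are linear in the $J_k$, with constants independent of $n$. We can therefore sum over all scales at once, and need no bound on how well $z$ is approximated by algebraic numbers.

### The dichotomy

**Lemma 2.** *For every $\delta>0$ there are an integer $n$ and a random variable $S$, independent of $\zeta$, with a density and with $\mathbb E|S|\le2\delta$, such that the readings $Y_j^*$ of the phases $\zeta_j+z^jS$ satisfy*

$$\frac1nH(Y_1^*,\dots,Y_n^*\mid\zeta)\ge h_*-2\psi(\Lambda/b+\Lambda\delta)-\delta.\tag{8}$$

*Proof.* Choose $L$ so large that $Z=z^L\ge4$ and $B=\lfloor Z/2\rfloor$ satisfies $L^{-1}\log B\ge\log z-\delta/2$. Take independent digits $d_i$, uniform on $\{0,\dots,B-1\}$, and independent offsets $\omega_j$, uniform on $\mathbb T$. Put $\Theta_m=\sum_{i=1}^md_iZ^{-i}$, so that

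$$0\le\Theta_\infty-\Theta_m\le\tfrac12Z^{-m}\qquad(m\ge0).\tag{9}$$

Consider the auxiliary phases

$$\omega_j+\delta z^j\Theta_{\lceil j/L\rceil},\qquad j\ge1.\tag{10}$$

Let the block $O_m$ consist of the offsets and readings with $\lceil j/L\rceil=m$. The numbers

$$U_m=H(d_1\mid O_1^m)$$

decrease to a limit $U_\infty\ge0$. For an integer $N$, put $n=NL$ and let $g$ be the density of $O_1^N$.

Given $d_1^m$ and $O_1^m$, the later phases form a fresh copy of (10), with the $j$th shifted by the known amount $\delta z^jZ^m\Theta_m$. Therefore

$$\text{given }d_1^m\text{ and }O_1^m,\text{ the density of }O_{m+1}^{m+N}\text{ is }\tau_{Z^m\Theta_m}g.\tag{11}$$

A known shift can be absorbed into the uniform offsets, so also $H(d_{m+1}\mid d_1^m,O_1^N)=U_{N-m}$ for $m<N$. The quantity $\mathcal H(g)$ is the entropy of the readings given the offsets, and the chain rule gives

$$\mathcal H(g)=nH_0+I(d_1^N;O_1^N)=nH_0+N\log B-\sum_{m=1}^NU_m.$$

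*Case 1: $U_\infty=0$.* By concavity of entropy, as $N\to\infty$,

$$\mathcal H(g_0)\ge\mathcal H(g)\ge n(H_0+\log z-\delta/2)-o(N).\tag{12}$$

*Case 2: $U_\infty>0$.* Let $p_i=\mathbb P(d_1=i\mid O_1^m)$. Apply Fano's inequality to a guess of $d_1$ drawn from $(p_i)$. Since $U_m\ge U_\infty$, there is $\beta>0$, independent of $m$, with $\mathbb E(1-\sum_ip_i^2)\ge\beta$.

Let $\mu$ be the law of $Z^m\Theta_m$ given $(d_1,O_1^m)$, and $\nu$ its law given $O_1^m$. Both are supported in $[0,Z^m]$. Write the difference of their means as $\Delta Z^m$. By (9), the means $M_i=\mathbb E(\Theta_m\mid d_1=i,O_1^m)$ are at least $1/(2Z)$ apart. Hence

$$\mathbb E\Delta^2=\tfrac12\,\mathbb E\sum_{i,j}p_ip_j(M_i-M_j)^2\ge\frac\beta{8Z^2}.$$

By (11),

$$U_m-U_{m+N}=I(d_1;O_{m+1}^{m+N}\mid O_1^m)=\mathbb E\,\mathrm{KL}(g*\mu\|g*\nu).$$

Put $\varepsilon=Z^{-a}$ and $c=\varepsilon^2\beta/(384Z^2)$, with the positive integer $a$ so large that $\varepsilon^4Z^2/4\le c$. Neither $a$ nor $c$ depends on $m$ or $N$. Lemma 1(b) with $k=m+a$ gives

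$$U_m-U_{m+N}\ge2cJ_{m+a}-cJ_{m+a-1}.\tag{13}$$

Sum (13) over $m=1,\dots,M$, keeping $N$ fixed. The left side telescopes to $\sum_{m=1}^N(U_m-U_{m+M})$. The right side is at least $c\sum_{k=a+1}^{a+M}J_k-c$. Letting $M\to\infty$ and using $J_k\le1$ for $k\le a$, we find

$$\sum_{k\ge0}J_k\le a+2+\frac1c\sum_{m=1}^N(U_m-U_\infty)=o(N).$$

By Lemma 1(a), $\mathcal H(g_0)\ge\mathcal H(g_\infty)-o(N)$.

To estimate $\mathcal H(g_\infty)$, take further independent variables $\eta_j$, uniform on $[0,1/b]$, with $\eta_j=0$ if $b=\infty$. We claim that $\zeta+\eta$ is uniform on $\mathbb T^n$. At $\alpha\ne0$, the Fourier coefficient of $\zeta$ vanishes unless $\sum\alpha_jz^j=0$. In that event, by Gauss's lemma, the minimal polynomial of $z$ divides $\sum\alpha_jx^j$ in $\mathbb Z[x]$. The first or the last nonzero $\alpha_j$ is then a multiple of $b$, so the Fourier coefficient of $\eta$ vanishes. This proves the claim.

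Now $\mathcal H(g_\infty)$ is the entropy, given $\omega$, of the readings obtained by adding an independent $\zeta$ to (10). Adding $\eta$ as well makes them independent of each other and of $\omega$, with law $\overline W$. By (A),

$$\mathcal H(g_0)\ge n\big(H_0+C-\psi(\Lambda/b)\big)-o(N).\tag{14}$$

*Conclusion in both cases.* By (12) or (14), for large $N$,

$$\mathcal H(g_0)/n\ge h_*-\psi(\Lambda/b)-\delta .$$

Let $\xi$ be independent with law $\kappa_0$, and put $S=\delta(\Theta_\infty+\xi)$. Then $S$ has a density and $\mathbb E|S|\le2\delta$. Realize the offsets as $\omega=\zeta+\eta$, which the claim allows. Then $\mathcal H(g_0)$ is the entropy, given $(\zeta,\eta)$, of the readings of

$$\zeta_j+\eta_j+\delta z^j(\Theta_{\lceil j/L\rceil}+\xi).$$

These phases are uniform modulo 1, and by (9) they differ from $\zeta_j+z^jS$ by at most $1/b+\delta$. The latter phases do not involve $\eta$, so (A) gives (8). ∎

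### The lower bound

Fix $\delta$ and take $n,S$ from Lemma 2. For fixed $w_1,\dots,w_\ell\in\mathbb T$, let $\Phi_\ell(w)$ be the entropy of the last reading of the phases $w_j+z^jS$, given the earlier ones. It is continuous in $w$, by (2) and because $S$ has a density. By the chain rule we can choose $\ell\le n$ so that $\mathbb E\Phi_\ell(\zeta_1,\dots,\zeta_\ell)$ is at least the right side of (8).

Let $u_1,\dots,u_{m+\ell}$ be any phases, independent of $S$, with densities at most $D$ modulo 1. Let $\widetilde Y_j$ be the readings of $u_j+z^{j-m}S$. Then

$$H\big(\widetilde Y_{m+\ell}\mid\widetilde Y_1^{m+\ell-1}\big)\ge\mathbb E\Phi_\ell(u_{m+1},\dots,u_{m+\ell})-\chi\Big(\frac{2D\Lambda\delta z}{z-1}\Big).\tag{15}$$

To see this, first condition also on all the $u_j$, which can only lower the entropy. Next remove the perturbation from the first $m$ phases. By (2), this changes the joint law of the $u_j$ and the readings by at most $D\Lambda\,\mathbb E|S|\sum_{j\le m}z^{j-m}$. Given the $u_j$, the first $m$ readings are now independent of the rest and can be dropped. Estimate (B) gives (15).

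For $u_j=\theta z^j$, the perturbed phases are exactly those of the seed $\theta+z^{-m}S$. Its law tends to that of $\theta$ in total variation as $m\to\infty$. By (B), the left side of (15) is $h_{m+\ell}+o(1)$. By (4), the expectation on the right tends to $\mathbb E\Phi_\ell(\zeta_1,\dots,\zeta_\ell)$. Letting $m\to\infty$ and then $\delta\to0$ completes the proof of Theorem 1. ∎

## 3. Forecasting

The value of the whole past to a forecaster is measured by

$$I_n=I(Y_n;Y_1^{n-1})=H(Y_n)-h_n .$$

For transcendental $z$, Theorem 1 gives

$$I_n\to0\quad\text{if }C\le\log z,\qquad\qquad\frac1n\sum_{j\le n}I_j\to C-\log z\quad\text{if }C>\log z.\tag{16}$$

Take $K$ equal cells in the variable $(2/\pi)\arcsin\sqrt{X_n}$, so that $C=\log K$. If $K<z$, Pinsker's inequality shows that every rule for guessing $Y_n$ succeeds with probability tending to $1/K$. If $K>z$, the best rule succeeds with probability at least $e^{-h_n}$, and by convexity its long-run success rate is at least $1/z>1/K$. Thus for $z=e$, the irrational example of [2], two levels are unpredictable and three are not. For $z=\pi$, three levels are unpredictable and four are not.

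Strictly below the threshold, the readings do not help to forecast even the real number $X_n$. Let $C<\log z$, and fix any partition of $[0,1]$ into $K'$ intervals. Enlarge the instrument so that, with probability $\gamma$, it also reports the interval containing $X_n$. Its information is at most $C+\gamma\log K'$, which is below $\log z$ for small $\gamma>0$. By (16), the mutual information between that interval and $Y_1^{n-1}$ tends to zero. Since the partition is arbitrary, the least mean square error tends to the variance of the arcsine law:

$$\mathbb E\big(X_n-\mathbb E(X_n\mid Y_1^{n-1})\big)^2\longrightarrow\tfrac18 .$$

For $z=p/q$ and $C\le\log z$, Theorem 1 gives

$$\limsup_{n\to\infty}I_n\le2\psi(\Lambda/p)=O(p^{-1}\log p),$$

with a constant depending only on the instrument. So among the rationals with $\log z\ge C$, only finitely many exceed any given tolerance.

The exact law (16) fails for every algebraic $z$. Let $z$ have degree $r$, and record only whether $X_n<\sin^2\pi t$. For small $t$ this instrument has $C<\log z$. If $I_n\to0$, the probability of $r+1$ consecutive positive answers would tend to $(2t)^{r+1}$. But $G_{r+1}$ is a torus of dimension $r$, so by (4) the lower limit of this probability is at least $c_zt^r$ with $c_z>0$. For small $t$ this is a contradiction. Hence *(16) holds for all instruments if and only if $z$ is transcendental.*

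## 4. Autonomous dynamical systems

The phase in (1) is unbounded. Following the idea of reinjection in [2], consider

$$x_{n+1}=T(x_n),\qquad X_n=\sin^2(\pi Qx_n),\tag{17}$$

where $Q\ge1$ and $T:[0,1)\to[0,1)$ is affine with slope $z$ on each of finitely many intervals. Let $x_0$ have a bounded $T$-invariant density $f$. The map $T(x)=zx\bmod1$ has such a density [4]. The readings of the phases $u_n=Qx_n$ are stationary, with entropy rate $h(Q)=\lim h_n$.

**Theorem 2.** *For every transcendental $z>1$ and every instrument, $h(Q)\to h_*$ as $Q\to\infty$.*

So the information that the infinite past gives about the next reading tends to $\max(0,C-\log z)$, while the Lyapunov exponent stays fixed at $\log z$.

*Proof.* The phases have densities at most $D=2\sup f$ modulo 1. Suppose that each $x_j$, $0\le j\le n$, is farther than $\sigma z^j$ from the endpoints of the intervals of $T$. Then for $|s|\le\sigma$ the orbit of $x_0+s$ is $x_j+z^js$ up to time $n$. By invariance, this condition fails with probability at most $A\sigma z^n$, where $A$ depends only on $T$ and $f$.

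Take $S,\ell$ as in (15), and perturb $x_0$ by $z^{-m}S/Q$ modulo 1. Up to time $m+\ell$ the new phases are $u_j+z^{j-m}S$, except with probability at most $2A\delta z^\ell/Q$. As $m\to\infty$, the law of the new initial point tends to that of $x_0$ in total variation. By (15), (B) and stationarity,

$$h(Q)\ge\mathbb E\Phi_\ell(Qx_1,\dots,Qx_\ell)-\chi\Big(\frac{2D\Lambda\delta z}{z-1}\Big)-\chi\Big(\frac{2A\delta z^\ell}Q\Big).$$

For an integer vector $\alpha\ne0$, the sum $\sum\alpha_jx_j$ is piecewise affine in $x_0$, with slope $\sum\alpha_jz^j\ne0$. By the Riemann–Lebesgue lemma, $(Qx_1,\dots,Qx_\ell)$ tends in law modulo 1 to a uniform point of $\mathbb T^\ell=G_\ell$. Letting $Q\to\infty$ and then $\delta\to0$ gives $\liminf h(Q)\ge h_*$.

For the upper bound, round $x_0$ down to a multiple of $\delta z^{-n}/Q$. Except with probability $A\delta$, the first $n$ phases move by at most $\delta$. The argument for (5) applies with $(D\Lambda+A)\delta$ in place of $D\Lambda\delta$, and gives $h(Q)\le\log z+\mathbb EH(W(Qx_0))$. Also $h(Q)\le H(Y_1)$. As $Q\to\infty$ these bounds tend to $H_0+\log z$ and $H_0+C$. ∎

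## 5. Pseudorandom number generators

Geometric progressions modulo 1 have long been studied as generators. Weyl's metric theorem [5] implies that, for transcendental $z$ and almost every $\theta$, the blocks of $\theta z^n$ of each fixed length are equidistributed. Franklin [6] proved that $z^n$ itself has this property for almost every $z$, and that transcendence is necessary. Statement (4) is of this classical kind. Such results hold at every resolution, so they cannot decide predictability from the whole past. The three-level sequence with $z=e$ has the ideal limiting frequencies for all block lengths, and yet it can be forecast.

Wang and coworkers [7,8] continued the work of [2] with systems like (17), taking $z=p/q>2$ and $Q=q^N$. They found multivalued return maps persisting for $N$ steps. Ref. [8] also states that $q$-level readings are equally likely given any past. The bound $h(Q)\le\log z$ for noiseless readings, which needs no transcendence, excludes this for long pasts when $q>z$.

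The comparison of an information rate with $\log z$ is familiar in control theory. Sahai and Mitter [9] reach this threshold with an encoder that uses independent random labels. In Theorem 1 the instrument is prescribed and never changes. The offsets in (10) are the usual dither of coding theory, and they appear only in the proof.

The closest results in method concern self-similar measures. Their dimension is also the minimum of two natural bounds. This was proved under a separation condition by Hochman [10], for transcendental Bernoulli convolutions by Varjú [11], and in general on the line in [12,13]. We borrow two ideas from that subject. One is that a defect present at every scale limits the growth of entropy [10,14]. The other is to sum a quadratic quantity over scales [13]. The link between Fisher information and entropy growth under smoothing is classical [15]. The theorems of [10–14] concern sums of independent digits, rather than nonlinear readings of one orbit, and none of them is used here. The step that replaces them is the telescoping inequality (13).

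## 6. Conclusions

The function (1) brings the digits of its seed into view at the rate $\log z$. For transcendental $z$, every instrument that reads no faster than this sees a sequence whose next term is asymptotically independent of its entire past. Every faster instrument gives the forecaster, on average, exactly the excess $C-\log z$. This is a precise sense in which the mechanism proposed in [2] works, and it characterizes the transcendental numbers.

Our results are asymptotic and give no rate of convergence. For algebraic $z$ they bound the entropy rate without determining it. Theorem 2 requires constant slope, so it does not cover the nonlinear reinjection rule or the circuits of [2]. It also remains open whether, for almost every $z$ with $\log z>C$, the law of the whole sequence of readings is absolutely continuous with respect to that of independent symbols.

## References

[1] J. D. Farmer and J. J. Sidorowich, Phys. Rev. Lett. 59 (1987) 845.

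[2] J. A. González, L. I. Reyes, J. J. Suárez, L. E. Guerrero and G. Gutiérrez, Phys. Lett. A 295 (2002) 25; arXiv:nlin/0202022.

[3] T. M. Cover and J. A. Thomas, Elements of Information Theory, 2nd ed., Wiley, 2006.

[4] A. Rényi, Acta Math. Acad. Sci. Hungar. 8 (1957) 477.

[5] H. Weyl, Math. Ann. 77 (1916) 313.

[6] J. N. Franklin, Math. Comp. 17 (1963) 28.

[7] K. Wang, W. Pei, L. Zou, Y.-M. Cheung and Z. He, Phys. Lett. A 368 (2007) 38.

[8] K. Wang, W. Pei, H. Xia and Y.-M. Cheung, arXiv:0710.1908.

[9] A. Sahai and S. Mitter, IEEE Trans. Inform. Theory 52 (2006) 3369.

[10] M. Hochman, Ann. of Math. 180 (2014) 773.

[11] P. P. Varjú, Ann. of Math. 189 (2019) 1001.

[12] OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint, 24 September 2026.

[13] S. Kittle and C. Kogler, arXiv:2610.10511.

[14] E. Breuillard and P. P. Varjú, Ann. Probab. 47 (2019) 2582.

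[15] A. J. Stam, Inform. Control 2 (1959) 101.
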